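\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\jp}{J_+}
\newcommand{\jm}{J_-}
\newcommand{\hj}{\hat J}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\DB}{\bar{\mathbb D}}
\newcommand{\cc}{{\rm c.c.}}
\newcommand{\Li}{{\rm Li}_2}

\begin{document}

\begin{center}
{\large TYPE CHANGE, POISSON STRUCTURES AND WZW-MODELS\\[2mm]
IN EXTENDED SUPERSPACE}\\
\vskip .3in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find an off-shell $N=(2,2)$ superspace lagrangian for the general
$(2,2)$ $\sigma$-model near {\em every} point of its target space,
including the points where the commutator of the two complex structures
changes rank. We prove that the Poisson structure defined by the commutator
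is always locally a product of two holomorphic Poisson structures. One
factor deforms the chiral multiplet and the other the twisted chiral
multiplet; both are built from semichiral superfields with a gauge
invariance. We also determine how many semichiral superfields are needed.
We then give explicit lagrangians for the $SU(2)\times U(1)$ and
$SU(2)\times SU(2)$ WZW-models that are smooth across loci where the rank
jumps.
\end{abstract}

\section{Introduction}

Two dimensional $\sigma$-models with $(2,2)$ supersymmetry describe strings
on a target space $M$ with a metric $g$, a torsion potential $b$, and two
complex structures $J_\pm$ \cite{GHR}. This geometry is now called
generalized K\"ahler \cite{G}. In $N=1$ superspace, the extra
supersymmetries close only on-shell unless $[\jp,\jm]=0$. It is an old
problem to find a description in $N=2$ superspace, where the algebra closes
off-shell and the model is encoded in one function, as it is for K\"ahler
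targets \cite{Z}.

The known answers depend on the tensor
\be
\sigma=[\jp,\jm]\,g^{-1}\ ,
\label{sigma}
\ee
which is the real part of a holomorphic Poisson structure \cite{H}. When
$\sigma=0$, chiral and twisted chiral superfields suffice \cite{GHR}.
Ivanov, Kim and Ro\v cek \cite{IKR} showed that the one-forms in the kernel
of the commutator integrate to chiral and twisted chiral coordinates. That
semichiral superfields \cite{BLR} account for the remaining directions was
conjectured in \cite{ST} and proven in \cite{LRUZ}. These results require
the rank of $\sigma$ to be locally constant. Indeed, if superfields of these
three kinds are coordinates on $M$, the rank is four times the number of
semichiral pairs. But the rank does jump, even for the two WZW-models
studied in \cite{IKR} (see \cite{SST,ADRS}). This is called type change.

Here we remove the restriction on the rank. We first prove that near any
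point, $(M,\jp,\sigma)$ is a product of two holomorphic Poisson manifolds,
with Poisson structures $\sigma_1$ and $\sigma_2$, and that $g$, $b$ and
$\jm$ are then fixed by a closed two-form. At constant rank this reduces to
the theorem of \cite{IKR}. Our main result is that near any point the model
has the $N=2$ lagrangian
\be
\cL=K(\phi,\bar\phi,\chi,\bar\chi)
-\left[\,W_1(\phi,\ell,r)+W_2(\chi,\ell',\bar r')+\cc\,\right]\ .
\label{main}
\ee
The superfields $\phi,\chi$ are unconstrained, $\ell,\ell'$ are left
semichiral, $r,r'$ are right semichiral, and $K$ is real. The holomorphic
functions $W_i$ are constructed from $\sigma_i$ alone:
\be
W_1=\phi^a(\ell_a+r_a)+\tfrac12\,\sigma_1^{ab}(\phi)\,\ell_ar_b+\dots\ ,
\label{wexp}
\ee
and similarly for $W_2$. When $\sigma_i=0$, the semichiral superfields are
multipliers that make $\phi$ chiral and $\chi$ twisted chiral; this is the
duality introduced in \cite{IKR}. In general they remain gauge fields, and
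this is how (\ref{main}) escapes the restriction above.

The closest earlier work is that of Bischoff, Gualtieri and Zabzine
\cite{BGZ}, for $\jp+\jm$ invertible, and of \'Alvarez, Gualtieri and Jiang
\cite{AGJ}, for the general case. Using symplectic groupoids and double
groupoids respectively, they show that the {\em geometry} is locally
determined by one real function, even at points of type change. They do not
construct superfields or an action. Hull and Zabzine \cite{HZ} relate such
enlarged spaces to superfields, but assume constant rank, and point out type
change as a limitation of their treatment; see also the quotient
construction of \cite{lin}. To our knowledge, no $N=2$ action valid at a
point of type change has been given, even when $\jp+\jm$ is invertible. We
borrow from \cite{BGZ} the idea of twisting a holomorphic symplectic
groupoid by a closed two-form and reading off a potential from a Lagrangian
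submanifold. The splitting is what lets us use it for all target spaces,
without double groupoids.

Our results are classical and, like those of \cite{IKR,LRUZ}, local on $M$.
We take $M$ smooth, of real dimension $2n$, and $g$ positive definite.

\section{Complex Structures and Semichiral Superfields}

We write bilinear forms as matrices, $B(u,v)=u^TBv$, with
$\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. The $N=1$ action
\be
S=\int d^2\xi\,D_+D_-\left(D_+X^\mu\,e_{\mu\nu}\,D_-X^\nu\right)\ ,\qquad
e=g+b\ ,
\label{s1}
\ee
changes by a total derivative when we add a closed two-form to $e$; we write
$\simeq$ for equality up to such a form. It has the extra supersymmetries
$Q_\pm X=J_\pm D_\pm X$ when $J_\pm$ are integrable, $g$ is hermitian for
both, and \cite{GHR}
\be
db=d^c_+(g\jp)=-d^c_-(g\jm)\ ,\qquad d^c=i(\bar\pa-\pa)\ .
\label{gk}
\ee

Suppose that $J$ is integrable, $f$ is a real closed two-form, and
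$e=2J^Tf$. Then
\be
g=J^Tf-fJ\ ,\qquad gJ=2f^{1,1}\ ,\qquad b=2i(f^{2,0}-f^{0,2})\ ,
\label{ef}
\ee
and $df=0$ gives $db=d^c(gJ)$. Conversely, let $\omega=gJ$ be a hermitian
form with $db=d^c\omega$. Then $\pa\omega$ is closed, so by the Dolbeault
and holomorphic Poincar\'e lemmas $\pa\omega=-d\beta$ locally, with $\beta$
of type $(2,0)$. The form $f=\frac12(\omega+\beta+\bar\beta)$ is closed, and
$e\simeq2J^Tf$. We remain free to add to $f$ the real part of a closed
holomorphic two-form.

In $N=2$ superspace we write $\DD_\pm=\frac12(D_\pm-iQ_\pm)$ and
$\DB_\pm=\frac12(D_\pm+iQ_\pm)$; any two of $D_\pm,Q_\pm$ that are distinct
anticommute. Consider $\nu$ pairs of semichiral superfields,
$\DB_+\ell=\DB_-r=0$, and any number of real unconstrained superfields $U$.
With $L=(\ell,\bar\ell)$, $R=(r,\bar r)$ and $j={\rm diag}(i,-i)$, the
constraints read $Q_+L=jD_+L$ and $Q_-R=jD_-R$. We take the action
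\be
S=2\int d^2\xi\,D_+D_-Q_+Q_-\,\cL(L,R,U)\ ,
\label{s2}
\ee
and denote derivatives by subscripts. We call $\cL$ {\em nondegenerate} if
\be
\det\begin{pmatrix}\cL_{LR}&\cL_{LU}\\ \cL_{UR}&\cL_{UU}\end{pmatrix}\ne0
\qquad{\rm on}\qquad \hat M=\{\cL_U=0\}\ ,
\label{nondeg}
\ee
that is, if no nonzero vector is annihilated by $dL$, $d\cL_L$ and $d\cL_U$.
Then $\hat M$ is a manifold of dimension $4\nu$, and $(\ell,\cL_\ell)$ and
$(r,\cL_r)$ are two systems of complex coordinates on it. They define
complex structures $\hj_+$ and $\hj_-$. Because $d^2\cL=0$, on $\hat M$ we
have
\be
\hat\Omega\equiv d\ell\wedge d\cL_\ell+\cc=-dr\wedge d\cL_r+\cc
\label{omega}
\ee
This form is symplectic, and $\hat\Omega\hj_\pm=\hj_\pm^T\hat\Omega$ are
closed two-forms.

The reduction of (\ref{s2}) to $N=1$ superspace is standard
\cite{BLR,ST,LRUZ}. We repeat it to include $U$, and to show that it does
{\em not} need an invertible metric. Let $\psi_-=Q_-L$ and $\psi_+=Q_+R$, so
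that $Q_+\psi_-=jD_+\psi_-$. Up to total derivatives,
\begin{align}
Q_+Q_-\cL={}&\cL_U\,Q_+Q_-U+(Q_+\cL_U)\,Q_-U
+(Q_+\cL_L-D_+\cL_L\,j)\,\psi_-\nonumber\\
&+(Q_+\cL_R)\,jD_-R+(D_-\cL_R)\,j\psi_+\ .
\label{red}
\end{align}
Thus $Q_+Q_-U$, $Q_-U$ and $\psi_-$ are multipliers. The first confines
$\hat X=(L,R,U)$ to $\hat M$. The others impose linear equations on $\psi_+$
and $Q_+U$, with the matrix (\ref{nondeg}), whose solution is
$Q_+\hat X=\hj_+D_+\hat X$. By the symmetry between left and right, varying
$\psi_+$ and $Q_+U$ gives $Q_-\hat X=\hj_-D_-\hat X$; the variations normal
to $\hat M$ fix $Q_+Q_-U$. All these fields are therefore auxiliary. When we
eliminate them, only the second line of (\ref{red}) survives, and it equals
$(d\cL_R\wedge dR)(\hj_+D_+\hat X,\hj_-D_-\hat X)$. We obtain the action
(\ref{s1}) on $\hat M$, with
\be
\hat e=2\,\hj_+^T\hat\Omega\hj_-\ ,\qquad
\hat g=\hat\Omega\,[\hj_+,\hj_-]\ .
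\label{ehat}
\ee
Applying (\ref{ef}) to $\hat e$ and to
$\hat e^T=-2\hj_-^T\hat\Omega\hj_+$, we see that $\hat g$ is hermitian for
both complex structures and that (\ref{gk}) holds on $\hat M$.

We say that a nondegenerate $\cL$ {\em describes} the model $(e,J_\pm)$ near
$m\in M$ if there is a submersion $\pi$ from $\hat M$ onto a neighborhood of
$m$ such that
\be
\pi_*\hj_\pm=J_\pm\pi_*\ ,\qquad \hat e\simeq\pi^*e\ .
\label{describe}
\ee
Then the coordinates along the fibers of $\pi$ drop out of the $N=1$ action:
they are pure gauge. What remains is exactly (\ref{s1}) for $X=\pi(\hat X)$,
with the supersymmetries $Q_\pm X=J_\pm D_\pm X$. Multiplying
$\hat g=\pi_*^Tg\pi_*$ by $\pi_*\hat\Omega^{-1}$ and using (\ref{ehat}), we
find
\be
\pi_*\hat\Omega^{-1}\pi_*^T=\sigma\ .
\label{push}
\ee
In the usual semichiral models $\pi$ is invertible, and hence so is
$\sigma$. When $\pi$ has fibers, the rank of $\sigma$ is free to vary.

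\section{Splitting}

In this section we prove the following.

\medskip\noindent
{\em Near any point $m$ of any generalized K\"ahler manifold, there are
$\jp$-holomorphic coordinates $(z,w)$, holomorphic Poisson structures
$\sigma_1$ on the space of $z$ and $\sigma_2$ on the space of $w$, and a
real closed two-form $f$, such that}
\be
\sigma=\sigma_1(z)+\sigma_2(w)+\cc\ ,\qquad e\simeq2\jp^Tf\ ,
\label{split1}
\ee
\be
\jm=J_0+\sigma f\ ,\qquad f\jm+J_0^Tf=0\ .
\label{split2}
\ee
{\em Here $J_0$ is the complex structure with holomorphic coordinates
$(z,\bar w)$. We can arrange that $\sigma_2$ vanishes at $m$.}
\medskip

\noindent
When there is no $w$, (\ref{split2}) are Gualtieri's equations for the case
of invertible $\jp+\jm$ \cite{Gbr}.

We use the bracket
$[u+\eta,v+\xi]=[u,v]+\pounds_u\xi-\iota_vd\eta$ on $T\oplus T^*$. A Dirac
structure is a maximal isotropic subbundle that is closed under the bracket.
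This property is preserved by constant rescalings of the one-forms, and by
the $B$-transforms $e^B(v+\xi)=v+\xi+\iota_vB$ with $dB=0$. Gualtieri
\cite{G} showed that (\ref{gk}) implies that the two bundles
\be
\{u+e^Tu:\ u\in T_+^{0,1}\}\ \oplus\ \{v-ev:\ v\in T_-\}\ ,\qquad
T_-=T_-^{0,1}\ \ {\rm or}\ \ T_-^{1,0}\ ,
\label{dirac}
\ee
are complex Dirac structures. From now on, types without a label refer to
$\jp$.

Choose $f$ as in section 2, and $b$ such that $e=2\jp^Tf$. For
$u\in T^{0,1}$ we have $e^Tu=2ifu$. The $B$-transform
$v+\xi\mapsto v+\xi-2ifv$ therefore takes the first summand of (\ref{dirac})
to $T^{0,1}$, and it takes $v-ev$ to $v-4i(fv)^{1,0}$. A Dirac structure
that contains $T^{0,1}$ has no $(0,1)$-form components, by isotropy, and is
preserved by antiholomorphic derivatives, by closure. It is thus the sum of
$T^{0,1}$ and a {\em holomorphic} Dirac structure. The map
\be
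\Theta(v)=v^{1,0}+(fv)^{1,0}
\ee
from the complexified tangent bundle to $T^{1,0}\oplus T^{*1,0}$ is an
isomorphism, since $f^{1,1}$ is nondegenerate. After rescaling the
one-forms, we conclude that
\be
\cA=\Theta(T_-^{0,1})\ ,\qquad \cB=\Theta(T_-^{1,0})
\ee
are complementary holomorphic Dirac structures. This pair was found in
\cite{G}; see also \cite{AGJ}. A holomorphic $B$-transform of the pair
amounts to $f\to f-B-\bar B$, which is just the freedom we have in $f$. We
use this freedom, and the choice of coordinates, to simplify $\cA$ and $\cB$
{\em simultaneously}. Until (\ref{normal}), everything is holomorphic.

Consider first $\cA$ alone; this step is the known splitting of a single
Dirac structure \cite{split}. Let $V$ be a subspace of the projection of
$\cA|_m$ to the tangent space. Take a section $v+\xi$ of $\cA$ with
$0\ne v(m)\in V$, and coordinates in which $v=\pa_1$. Isotropy gives
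$\xi(\pa_1)=0$. Integrating the components of $\xi$ along $x^1$ gives a
one-form $\alpha$ with $\iota_{\pa_1}d\alpha=\xi$, so $e^{-d\alpha}\cA$
contains $\pa_1$. It is then independent of $x^1$, by closure, and has no
$dx^1$ components, by isotropy. Hence it is spanned by $\pa_1$ and a Dirac
structure in the other variables. Repeating this, we find functions $z$,
whose level set through $m$ has tangent space $V$, such that a $B$-transform
of $\cA$ is the pullback of a Dirac structure $\cA'$ on the space of $z$.

Now let $V_1$ be the projection of $\cB|_m$ to the tangent space. As $\cA$
and $\cB$ are complementary, the projection of $\cA|_m$ contains a
complement $V_2$ of $V_1$. We apply the previous step to $(\cA,V_2)$ to get
functions $z$, and to $(\cB,V_1)$ to get functions $w$. Together they are
coordinates, which we center at $m$. Let $T_z$ and $T_w$ be the spans of
$\pa_z$ and $\pa_w$. After a common $B$-transform,
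\be
\cA=\cA'\oplus T_w\ ,\qquad \cB=e^{C}(T_z\oplus\cB')\ ,\qquad dC=0\ ,
\ee
where $\cA'$ involves only $z$ and $\cB'$ only $w$. By our choice of $V_1$,
$\cB'|_m=T^*_w$. The restriction of $C$ to $w=0$ is a closed form in $z$; we
remove it from $C$ by another common $B$-transform, which only changes
$\cA'$. Then $C$ has no $dz\wedge dz$ terms at $m$.

We remove the rest of $C$ by Moser's method \cite{Moser}. Let
$\cB_\tau=e^{\tau C}(T_z\oplus\cB')$ for $0\le\tau\le1$. At $m$, $C$ maps
$T_z$ into $T_w^*$, so the fiber $\cB_\tau|_m=T_z\oplus T_w^*$ does not
depend on $\tau$. Hence all the $\cB_\tau$ are complementary to $\cA$ near
$m$. Write $C=d\gamma$ with $\gamma(m)=0$, and decompose
\be
\gamma=a_\tau+c_\tau\ ,\qquad a_\tau\in\cA\ ,\quad c_\tau\in\cB_\tau\ .
\ee
Since $[\gamma,v+\xi]=-\iota_vC$, the operator $\pa_\tau+[\gamma,\cdot\,]$
maps sections of $\cB_\tau$ to sections of $\cB_\tau$. So does
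$[c_\tau,\cdot\,]$. Therefore $\pa_\tau+[a_\tau,\cdot\,]$ preserves
$\cB_\tau$, and it clearly preserves $\cA$. The evolution
$\pa_\tau\Xi=-[a_\tau,\Xi]$ of sections $\Xi$ thus carries $(\cA,\cB_0)$ to
$(\cA,\cB_1)$. This evolution is the flow of the vector part of $a_\tau$,
composed with a $B$-transform. It exists up to $\tau=1$ near $m$, and fixes
$m$, because $a_\tau(m)=0$. So we may assume $C=0$.

Complementarity now says that $\cA'\cap T_z=0$ and $\cB'\cap T_w=0$. Dirac
structures with this property are graphs of Poisson structures, which we
normalize by
\be
\cA=\left\{\tfrac i2\sigma_1\xi_z+\xi_z+v_w\right\}\ ,\qquad
\cB=\left\{v_z-\tfrac i2\sigma_2\xi_w+\xi_w\right\}\ .
\label{normal}
\ee
Note that $\sigma_2(m)=0$. The operator $\Theta\jm\Theta^{-1}$ is $-i$ on
$\cA$ and $+i$ on $\cB$, and hence
\be
\Theta\jm\Theta^{-1}(v+\xi)=J_0v+(\sigma_1+\sigma_2)\,\xi-J_0^T\xi\ .
\ee
We apply this to the image under $\Theta$ of a real vector and add the
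complex conjugate. The vector and one-form parts are the two equations
(\ref{split2}), with $\sigma'=\sigma_1+\sigma_2+\cc$ in place of $\sigma$.
Finally, $[\jp,J_0]=0$ and $\jp\sigma'=\sigma'\jp^T$, so
\be
[\jp,\jm]=\sigma'(\jp^Tf-f\jp)=\sigma'g\ .
\ee
Thus $\sigma'=\sigma$, and the proof is complete.

We can now say what becomes of the chiral coordinates at a point of type
change. A function $h$ with $dh\,\jp=dh\,\jm=i\,dh$ obeys $dh\,\sigma=0$,
and then (\ref{split2}) gives $dh\,J_0=i\,dh$. The converse is immediate. So
the chiral functions are precisely the holomorphic Casimir functions of
$\sigma_1(z)$; likewise, the twisted chiral functions are those of
$\sigma_2(w)$. If $\sigma$ has constant rank, so do both $\sigma_i$, the
differentials of their Casimirs span the kernel, and we recover \cite{IKR}.
In general there are too few Casimirs: $z_2\,\pa_1\wedge\pa_2$ has only the
constants, although it vanishes on $z_2=0$.

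\section{Poisson Multiplets}

We next construct the function $W$ for a holomorphic Poisson structure
$\sigma^{ab}(x)$ near the origin of $\mathbb C^d$. It is the generating
function \cite{CDF} of the multiplication in the local symplectic groupoid
\cite{KCDW}; we derive the few properties that we need. In this section the
geometry is holomorphic.

We start from the existence of symplectic realizations \cite{W,BX}: there is
a symplectic manifold $(P,\varpi)$ of dimension $2d$ with a Poisson
submersion $t$ onto a neighborhood of the origin, and $t$ has a Lagrangian
section. Choose Darboux coordinates in which the section is $p=0$:
\be
\varpi=dx^a\wedge dp_a\ ,\quad \{p_a,x^b\}=\delta_a^b\ ,\quad
t(x,0)=x\ ,\quad \{t^a,t^b\}=\sigma^{ab}(t)\ .
\ee
The hamiltonian vector fields of the $t^a$ span an integrable distribution
transverse to $p=0$. Let $s^a$ be constant on its leaves, with $s(x,0)=x$,
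so that $\{s^a,t^b\}=0$. By the Jacobi identity $\{s^a,s^b\}$ is a function
of $s$. The functions $t^a-s^a$ vanish on the Lagrangian $p=0$, so their
brackets vanish there. Hence $\{s^a,s^b\}=-\sigma^{ab}(s)$.

If $t=x+A(x)p+\dots$, the brackets imply $A-A^T=\sigma$ and
$s=x+A^Tp+\dots\,$. A canonical transformation generated by a function
quadratic in $p$ removes the symmetric part of $A$, leaving
\be
t=x+\tfrac12\sigma p+O(p^2)\ ,\qquad s=x-\tfrac12\sigma p+O(p^2)\ .
\label{ts}
\ee

Now consider triples $(y_0,y_L,y_R)$ of points of $P$, with the symplectic
form $\varpi_0+\varpi_R-\varpi_L$. The $2d$ constraints
\be
t(y_0)=t(y_L)\ ,\qquad s(y_0)=t(y_R)
\label{con}
\ee
are independent and first class. They hold on the isotropic submanifold
$\Delta$ given by $y_0=y_L=y_R=(x,0)$. The flows of the first set move $p_L$
in all $d$ directions and fix $y_R$; those of the second set move $p_R$ in
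all $d$ directions and fix $y_L$. Starting from $\Delta$, they therefore
sweep out a Lagrangian submanifold $\Gamma$ on which
\be
x\equiv x_0\ ,\qquad \ell\equiv p_L\ ,\qquad r\equiv-p_R
\ee
are coordinates. The one-form $p_0\,dx_0+x_L\,dp_L-x_R\,dp_R$ is closed on
$\Gamma$ and vanishes on $\Delta$. We define $W(x,\ell,r)$ to be its
primitive, with $W=0$ on $\Delta$. Then on $\Gamma$
\be
y_0=(x,W_x)\ ,\qquad y_L=(W_\ell,\ell)\ ,\qquad y_R=(W_r,-r)\ .
\label{ys}
\ee
Since $W_\ell=W_r=x$ on $\Delta$, we have $W=x(\ell+r)+\dots\,$.
Substituting (\ref{ts}) into (\ref{con}) gives
$W_\ell=x+\frac12\sigma r+\dots$ and $W_r=x-\frac12\sigma\ell+\dots\,$,
which is (\ref{wexp}).

We shall need the fact that a tangent vector to $\Gamma$ is determined by
its $y_0$ and $y_L$ components. It suffices to check this along $\Delta$,
where the vector is a combination of the two kinds of flow and a vector
tangent to $\Delta$. If $\delta p_L=0$, the first kind is absent. If also
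$\delta p_0=0$, so is the second, and then $\delta x_0=0$ leaves nothing.

The functions $s(y_L)-s(y_R)$ commute with the constraints (\ref{con}) and
vanish on $\Delta$. Hence on $\Gamma$
\be
h^a\equiv s^a(W_\ell,\ell)=s^a(W_r,-r)\ .
\label{h}
\ee
This identity implies a gauge invariance when $\ell$ and $r$ are semichiral
superfields. For unconstrained $\epsilon_a$, let $\delta x=0$ and
\be
\delta\ell_b=\DB_+\!\left[\frac{\pa s^a}{\pa x^b}(y_L)\,
\DB_-\epsilon_a\right]\ ,\qquad
\delta r_b=\DB_-\!\left[\frac{\pa s^a}{\pa x^b}(y_R)\,
\DB_+\epsilon_a\right]\ .
\label{gauge}
\ee
These variations respect the semichiral constraints. Integrating by parts
and using (\ref{h}), we find that up to total derivatives
\be
\delta W=-\DB_+h^a\,\DB_-\epsilon_a-\DB_-h^a\,\DB_+\epsilon_a
=h^a\{\DB_+,\DB_-\}\epsilon_a=0\ .
\ee
For $\sigma=0$, (\ref{gauge}) shifts $\ell$ and $-r$ by the same chiral
superfield. The twisted multiplet is obtained by replacing $r$ with $\bar r$
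and $\DB_-$ with $\DD_-$. As $\phi$ and $\chi$ do not transform, the action
given by (\ref{main}) is gauge invariant for every $K$.

\section{An $N=2$ description at every point}

We can now state and prove the main result.

\medskip\noindent
{\em Near any point of any generalized K\"ahler manifold, the $\sigma$-model
is described, in the sense of (\ref{describe}), by the lagrangian
(\ref{main}). Here $W_1$ and $W_2$ are the functions of section 4 for the
Poisson structures $\sigma_1$ and $\sigma_2$ of section 3, and $K$ is smooth
and real.}
\medskip

We first compute the geometry that follows from a given $K$. The following
step applies to any nondegenerate lagrangian of the form (\ref{main}) with
holomorphic $W_i$; these may even depend on further unconstrained
superfields that do not appear in $K$. On $\hat M$ we have
$W_{1\phi}=K_\phi$, so $d^2W_1=0$ reads
\be
d\ell\wedge dW_{1\ell}+dr\wedge dW_{1r}+d\phi\wedge dK_\phi=0\ ,
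\ee
and similarly for $W_2$. From (\ref{omega}) we then get
\begin{align}
\hat\Omega\hj_-&=i\,dr\wedge dW_{1r}-i\,d\bar r'\wedge dW_{2\bar r'}+\cc
\nonumber\\
&=f_K+\left[-i\,d\ell\wedge dW_{1\ell}+i\,d\ell'\wedge dW_{2\ell'}
+\cc\right]\ ,
\label{oj}
\end{align}
where
\be
f_K=-i\left(d\phi\wedge dK_\phi-d\chi\wedge dK_\chi\right)+\cc
\label{fk}
\ee
The bracket in (\ref{oj}) is the real part of a closed $\hj_+$-holomorphic
two-form, and remains so when multiplied by $\hj_+^T$. Hence (\ref{ehat})
becomes
\be
\hat e\simeq2\,\hj_+^Tf_K\ .
\label{ek}
\ee

Now take the $W_i$ of section 4. Let $P=P_1\times P_2$, with the real
symplectic form $\Omega=\varpi_1+\varpi_2+\cc$ and the map $t=(t_1,t_2)$ to
the space of $(z,w)$. Let $I_+$ be the product complex structure on $P$, and
$I_0$ the one with the second factor reversed. Then $\Omega I_0=I_0^T\Omega$
is a closed two-form, and
\be
t_*I_+=\jp t_*\ ,\qquad t_*I_0=J_0t_*\ ,\qquad
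t_*\Omega^{-1}t_*^T=\sigma\ .
\label{tprop}
\ee
The superfields in (\ref{main}) are coordinates on
$\Gamma_1\times\Gamma_2$, with $x=(\phi,\chi)$. By (\ref{ys}), $\hat M$ is
the set where $y_0$ lies on
\be
\Lambda=\{p=K_x\}\subset P\ ,
\ee
which is Lagrangian for $\Omega$. Moreover $f_K=-\Omega I_0|_\Lambda$.

Assume that $\Lambda$ passes through the origin and is transverse there to
the fiber of $t$. We use $t$ to identify $\Lambda$ with the space of
$(z,w)$, and so regard $f_K$ as a form on that space. A vector annihilated
by $dL$ and $d\cL_L$ has $\delta y_L=0$, so by (\ref{con}) $\delta y_0$ is
tangent to the fiber of $t$. If it is also annihilated by $d\cL_U$, then
$\delta y_0$ is tangent to $\Lambda$, and therefore zero. By section 4 the
vector vanishes. Thus $\cL$ is nondegenerate near the origin.

We may then identify $\hat M$ with a neighborhood in $P$ by means of $y_L$.
This gives $\hat\Omega=\Omega$ and $\hj_+=I_+$, and the bracket in
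(\ref{oj}) is $\Omega I_0$. Since $t(y_0)=t(y_L)$, (\ref{oj}) says that
$\hj_-=I_0+\Omega^{-1}t^*f_K$. Using (\ref{ek}) and (\ref{tprop}), we see
that (\ref{describe}) holds, with $\pi=t$, for the model
\be
e=2\jp^Tf_K\ ,\qquad \jm=J_0+\sigma f_K\ .
\label{model}
\ee

Comparing with (\ref{split1}) and (\ref{split2}), it remains only to find
$K$ such that $f_K=f$. Following \cite{BGZ}, we define on $P$
\be
I_-=I_0+\Omega^{-1}t^*f\ .
\label{iminus}
\ee
The first equation in (\ref{split2}) gives $t_*I_-=\jm t_*$, and then the
second gives
\be
I_-^2=-1+\Omega^{-1}t_*^T\,(J_0^Tf+f\jm)\,t_*=-1\ .
\ee
The tensor $\Omega I_-=\Omega I_0+t^*f$ is a closed two-form. Hence
$\Omega_-=\frac12(\Omega-i\Omega I_-)$ is closed. Its kernel is the $-i$
eigenbundle of $I_-$, which is therefore involutive. So $I_-$ is integrable,
and $\Omega_-$ is a holomorphic symplectic form for it.

We need a fact from linear algebra: {\em given finitely many real subspaces
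of real dimension $2q$ in a complex symplectic space of complex dimension
$2q$, some complex Lagrangian subspace is complementary to all of them.}
Consider one subspace $E$, and let $\perp$ refer to the real part of the
symplectic form. The vectors $v$ for which $\mathbb Cv$ meets $E$ or
$E^\perp$ nontrivially form a set of dimension at most $2q+1<4q$. For any
other $v\ne0$, $E\cap(\mathbb Cv)^\perp$ has dimension $2q-2$ and embeds in
$(\mathbb Cv)^\perp/\mathbb Cv$. By induction on $q$ it has a complex
Lagrangian complement there, and the preimage of that is a complex
Lagrangian complement to $E$. Failure to be complementary is a real analytic
condition on the Lagrangian Grassmannian, which is connected. The
complements to $E$ are thus open and dense, and the claim follows.

In holomorphic Darboux coordinates for $\Omega_-$, we can therefore choose a
complex Lagrangian plane $\Lambda$ through the origin of $P$ that is
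transverse there to the fibers of both $t$ and $x$. It is a graph $p=p(x,\bar
x)$. Both real forms $\Omega$ and $\Omega I_-$ vanish on it. The vanishing
of $\Omega$ says that $p\,dx+\cc=dK$ for a smooth real function $K$. The
vanishing of $\Omega I_-$ says that
\be
t^*f|_\Lambda=-\Omega I_0|_\Lambda=f_K\ .
\ee
This proves the main result.

There is a converse. Let $\sigma_1$ and $\sigma_2$ be {\em any} holomorphic
Poisson structures that vanish at the origin. Let $K$ be any real function
with $dK=0$, $K_{\phi\bar\phi}>0$ and $K_{\chi\bar\chi}<0$ there. By
(\ref{ts}), $dt=dx$ at the origin, so $\Lambda$ is transverse to the fiber
of $t$, and $\cL$ describes the model (\ref{model}). Integrability,
hermiticity and (\ref{gk}) descend from $\hat M$. By (\ref{ef}), the metric
at the origin is $4\,{\rm diag}(K_{\phi\bar\phi},-K_{\chi\bar\chi})$, which
is positive. Thus every such pair $\sigma_1,\sigma_2$ occurs, and $K$ obeys
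no differential equation. In particular, $\ker(\jp-\jm)$ and
$\ker(\jp+\jm)$ can jump at the same point.

The lagrangian (\ref{main}) contains $n$ semichiral pairs. We can often
manage with fewer, and can always dispense with the unconstrained
superfields:

\medskip\noindent
{\em Let $[\jp,\jm]$ have rank $4k$ at $m$. Then near $m$ the model is
described by a lagrangian with $n-k$ semichiral pairs and no other
superfields. No nondegenerate action (\ref{s2}) with fewer pairs describes
it.}
\medskip

\noindent
Indeed, $\sigma_1$ has rank $2k$ at $m$. By Weinstein's theorem \cite{W},
whose proof applies equally to holomorphic structures, it is the product of
a symplectic structure in complex dimension $2k$ and another Poisson
structure. The symplectic factor is its own realization, so we can take $P$
of complex dimension $2(n-k)$. The construction of $I_-$ used only
(\ref{tprop}), and is unchanged. Choose Darboux coordinates $(\ell,\tilde
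\ell)$, holomorphic for $I_+$, and $(r,\tilde r)$, holomorphic for $I_-$:
\be
\Omega=d\ell\wedge d\tilde\ell+\cc=-dr\wedge d\tilde r+\cc
\ee
By the linear algebra above, we can arrange that $(\ell,r)$ are also
coordinates. As in \cite{LRUZ}, define $\cL$ by
$d\cL=\tilde\ell\,d\ell+\tilde r\,dr+\cc$ It is nondegenerate, with
$\hj_\pm=I_\pm$ and
\be
\hat e=2I_+^T\Omega I_-=t^*(2\jp^Tf)+2\,\Omega I_+I_0\ .
\ee
The last term is the closed form $-2(\varpi_1-\varpi_2)+\cc$, so
(\ref{describe}) holds with $\pi=t$.

For the lower bound, consider the $2n$-dimensional space of covectors pulled
back from $m$ to a point of $\hat M$. By (\ref{push}), $\hat\Omega^{-1}$ has
rank $4k$ on it. Its null space, of dimension $2n-4k$, lies in its
symplectic complement, of dimension $4\nu-2n$. Hence $\nu\ge n-k$.

\section{An example}

For a linear Poisson structure, $W$ can be taken from the multiplication law
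of the corresponding group. The two dimensional nonabelian group suggests
the lagrangian $\cL=K-W-\overline W$ with
\be
W=\phi_1(\ell_1+r_1)+\phi_2(\ell_2+e^{\ell_1}r_2)\ ,\qquad
K=|\phi_1|^2-\Li(-|\phi_2|^2)\ .
\label{hopf}
\ee
We show that it describes $SU(2)\times U(1)$ with the noncommuting complex
structures of \cite{IKR}. The dilogarithm is familiar from the lagrangians
at constant rank \cite{RSS,SST,ADRS}, and a function $K$ of this form
appears in \cite{BGZ} as a potential for a metric. Here and in the next
section we use convenient coordinates rather than the normalization
(\ref{wexp}), and check (\ref{describe}) directly.

Let $\rho=1+|\phi_2|^2$, so that $\phi_2K_{\phi_2}=\ln\rho$. The equations
of $\hat M$,
\be
\ell_1+r_1=\bar\phi_1\ ,\qquad \ell_2+e^{\ell_1}r_2=K_{\phi_2}\ ,
\ee
determine $r$ in terms of $\phi$ and $\ell$. On $\hat M$ we find the
holomorphic functions
\begin{align}
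\hj_+:&\qquad W_{\ell_1}+\ell_2W_{\ell_2}=\phi_1+\ln\rho\equiv z\ ,&
W_{\ell_2}&=\phi_2\ ,\\
\hj_-:&\qquad W_{r_1}=\phi_1\ ,& e^{r_1}W_{r_2}&=\phi_2e^{\bar\phi_1}\ .
\end{align}
Each pair is a system of coordinates on the space of $\phi$. It follows that
$(\ell,W_\ell)$ are coordinates on $\hat M$, so that $\cL$ is nondegenerate,
and that both complex structures descend to the space of $\phi$. With
$\theta=\bar\phi_2\,d\phi_2/\rho$ we have $d\phi_1=dz-\theta-\bar\theta$,
and (\ref{fk}) gives
\begin{align}
f_K&=-2i\left(d\phi_1\wedge d\bar\phi_1
+\rho^{-1}d\phi_2\wedge d\bar\phi_2\right)\ ,\nonumber\\
f_K^{1,1}&=-2i\left((dz-\theta)\wedge(d\bar z-\bar\theta)
+\rho^{-2}d\phi_2\wedge d\bar\phi_2\right)\ .
\end{align}
By (\ref{ek}) and (\ref{ef}), in terms of $Z_1=e^{-z}$ and
$Z_2=\phi_2e^{-z}$ the metric is
\be
ds^2=8\left(|dz-\theta|^2+\frac{|d\phi_2|^2}{\rho^2}\right)
=8\,\frac{|dZ_1|^2+|dZ_2|^2}{|Z|^2}\ ,\qquad |Z|^2=|Z_1|^2+|Z_2|^2\ .
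\ee
This is the invariant metric on $SU(2)\times U(1)$, and the torsion, fixed
by (\ref{gk}), is the Wess-Zumino term \cite{RSS}. The holomorphic
coordinates are $(Z_1,Z_2)$ for $\jp$ and $(\bar Z_1,Z_2)/|Z|^2$ for $\jm$.
Thus $\jm$ differs from the commuting structure $(\bar Z_1,Z_2)$ by the
reflection of the $U(1)$ factor, as in \cite{IKR}.

From (\ref{push}) we get $\{z,\phi_2\}=\phi_2$, so the rank of $\sigma$
drops from four to zero on $Z_2=0$. The lagrangian (\ref{hopf}) is smooth
and nondegenerate there, and covers the whole region $Z_1\ne0$. Exchanging
$Z_1$ and $Z_2$ preserves $g$ and $\jp$ and reverses $\jm$. So by
(\ref{ehat}), the region $Z_2\ne0$ is covered by $-\cL$ with $r$ replaced by
$\bar r$. The two patches together cover the group.

\section{A new $N=2$ description of $SU(2)\times SU(2)$}

On $SU(2)\times SU(2)$ both kinds of multiplet are needed. We take
(\ref{main}) with
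\begin{align}
K&=-\Li(-|\phi_1e^{-\chi}|^2)-\Li(-|\phi_2e^{i\chi}|^2)-|\chi|^2\ ,
\nonumber\\
W_1&=\phi_1(e^u\ell_1+r_1)+\phi_2(\ell_2+e^vr_2)-iuv\ ,\qquad
W_2=\chi(\ell'+\bar r')\ .
\label{s3s3}
\end{align}
The extra unconstrained superfields $u$ and $v$ allow us to write $W_1$ in
closed form. Let
\be
\mu_1=\ln(1+|\phi_1e^{-\chi}|^2)\ ,\qquad
\mu_2=\ln(1+|\phi_2e^{i\chi}|^2)\ ,
\ee
so that $\phi_jK_{\phi_j}=\mu_j$ (no sum) and
$K_\chi=-\mu_1+i\mu_2-\bar\chi$. The equations of $u$ and $v$, combined with
those of $\phi_j$, give
\be
iv=\phi_1e^u\ell_1=\mu_1-\phi_1r_1\ ,\qquad
iu=\phi_2e^vr_2=\mu_2-\phi_2\ell_2\ .
\ee
We can thus solve in turn for $u$, $v$, $r_j$ and $r'$ as smooth functions
of $(\phi,\chi,\ell,\ell')$. Writing $W=W_1+W_2$, we find on $\hat M$ the
holomorphic functions
\begin{align}
\hj_+:&\quad W_{\ell_1}e^{-i\ell_2W_{\ell_2}}=\phi_1e^{-i\mu_2}\equiv z_1\ ,
\quad W_{\ell_2}=\phi_2\equiv z_2\ ,\quad W_{\ell'}=\chi\ ,\\
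\hj_-:&\quad W_{r_1}=\phi_1\ ,\quad
W_{r_2}e^{-ir_1W_{r_1}}=\phi_2e^{-i\mu_1}\ ,\quad
\overline{W_{\bar r'}}=\bar\chi\ .
\end{align}
Each triple is a system of coordinates on the space of $(\phi,\chi)$. As
before, $\cL$ is therefore nondegenerate, and $\hj_\pm$ descend.

To find the metric, we use the $\jp$-holomorphic coordinates $\chi$,
$\zeta_1=z_1e^{-\chi}$ and $\zeta_2=z_2e^{i\chi}$. Then
$e^{\mu_j}=1+|\zeta_j|^2$, and $d\mu_j=\theta_j+\bar\theta_j$ with
$\theta_j=e^{-\mu_j}\bar\zeta_j\,d\zeta_j$. From
$\phi_1=\zeta_1e^{\chi+i\mu_2}$ and $\phi_2=\zeta_2e^{-i\chi}$ we get
\begin{align}
d\phi\wedge dK_\phi-d\chi\wedge dK_\chi={}&
\sum_je^{-\mu_j}d\zeta_j\wedge d\bar\zeta_j+i\,d\mu_2\wedge d\mu_1
\nonumber\\
&+2\,d\chi\wedge(d\mu_1-i\,d\mu_2)+d\chi\wedge d\bar\chi\ ,
\end{align}
and hence
\be
f_K^{1,1}=-2i\Big(\eta\wedge\bar\eta
+\sum_je^{-2\mu_j}d\zeta_j\wedge d\bar\zeta_j\Big)\ ,\qquad
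\eta=d\chi+\theta_1+i\theta_2\ .
\ee
We identify these coordinates with group elements by
\be
\begin{pmatrix}\alpha_j&\beta_j\\-\bar\beta_j&\bar\alpha_j\end{pmatrix}
\in SU(2)\ ,\qquad \zeta_j=\frac{\beta_j}{\alpha_j}\ ,\qquad
\chi=\ln\alpha_1+i\ln\alpha_2\ .
\ee
The forms
$\eta_j=d\ln\alpha_j+\theta_j=\bar\alpha_jd\alpha_j+\bar\beta_jd\beta_j$ are
imaginary, and $\eta=\eta_1+i\eta_2$. Also
$e^{-2\mu_j}|d\zeta_j|^2=|\alpha_jd\beta_j-\beta_jd\alpha_j|^2$. Therefore
\be
ds^2=8\sum_j\left(|\eta_j|^2+e^{-2\mu_j}|d\zeta_j|^2\right)
=8\sum_j\left(|d\alpha_j|^2+|d\beta_j|^2\right)\ ,
\ee
which is the invariant metric. As holomorphic coordinates for $\jm$ we may
take
\be
\phi_1e^{-\bar\chi}=\beta_1/\bar\alpha_1\ ,\qquad
\phi_2e^{-i\mu_1-i\bar\chi}=\beta_2/\bar\alpha_2\ ,\qquad \bar\chi\ .
\ee
Thus $\jp$ is the Calabi-Eckmann structure built from the rows
$(\alpha_j,\beta_j)$, and is right invariant, while $\jm$ is built from the
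columns $(\beta_j,\bar\alpha_j)$, and is left invariant. At the identity
they agree on the root spaces and are opposite on the Cartan subalgebra. Up
to the naming of left and right, this is the pair studied in \cite{IKR}, and
$\chi$ is the twisted chiral coordinate found there. The torsion (\ref{gk})
of such a pair is the Wess-Zumino term \cite{SSTV}.

Equation (\ref{push}) gives $\{z_1,z_2\}=-iz_1z_2$, with $\chi$ a Casimir.
The rank of $\sigma$ therefore drops on $\beta_1\beta_2=0$, a locus whose
two components cross along the maximal torus. On this locus $\jp+\jm$ and
$\jp-\jm$ are {\em both} singular, so it lies outside the scope of
\cite{BGZ} as well as that of the lagrangians in \cite{SST,ADRS}. The
lagrangian (\ref{s3s3}) is valid on the whole region
$\alpha_1\alpha_2\ne0$, including the identity. For other even dimensional
groups, section 5 guarantees that a lagrangian exists near every point; we
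have not found it in closed form.

\end{document}
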